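\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\erw}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\widetilde{h}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the eigenvalue intensity formula]
{A short proof of the eigenvalue intensity formula for Hager's model
under random perturbations}
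\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let Hager's non-selfadjoint operator $hD_x+g(x)$ on the circle be perturbed
by a small Gaussian random matrix. M.~Vogel found an $h$-asymptotic formula
for the average density of the eigenvalues, which describes at once the Weyl
law inside the pseudospectrum, the accumulation at its edge and the decay
beyond it.

We give a short, self-contained proof of this formula with all of its error
bounds. It rests on a Grushin problem in which one Gaussian variable enters
the eigenvalue equation as an additive constant, so that a change of
variables in the plane gives the density exactly.
\vskip.4cm
\noindent\textbf{R\'esum\'e.}
M.~Vogel a obtenu une formule asymptotique pour la densit\'e moyenne des
valeurs propres de l'op\'erateur de Hager $hD_x+g(x)$, perturb\'e par une
petite matrice gaussienne. Nous en donnons une preuve courte et autonome,
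avec toutes les estimations de reste. Elle repose sur un probl\`eme de
Grushin o\`u l'une des variables gaussiennes n'intervient que comme une
constante additive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The resolvent of a non-selfadjoint operator can be huge at points which are
nowhere near an eigenvalue. This is familiar from numerical analysis, from
scattering theory and from kinetic equations, and it is measured by the
$\varepsilon$-pseudospectrum: the set of points which become spectral under
some perturbation of norm less than $\varepsilon$, see \cite{TE}. The
pseudospectrum tells us where the eigenvalues can go. For a random
perturbation one also wants to know where they do go. For a model operator
due to M.~Hager \cite{Ha}, M.~Vogel \cite{Vo} answered this question by
computing the average density of eigenvalues. We give a new proof of his
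theorem.

\subsection{Hager's model}
Let $S^1=\mathbb{R}/2\pi\mathbb{Z}$ and $0<h\ll1$. The model operator is
\begin{equation*}
 P_h=hD_x+g(x),\qquad D_x=\frac1i\frac{d}{dx},
\end{equation*}
acting in $L^2(S^1)$ with domain $H^1(S^1)$. Here $g$ is smooth and complex
valued, and $\Ima g$ has just two critical points, both non-degenerate.
(Non-degeneracy is used tacitly in \cite{Vo} and is stated in \cite{Vo2}.)
The range of the symbol $p(x,\xi)=\xi+g(x)$ is the strip
\begin{equation*}
 \Sigma=\{z\in\C:\ \min\Ima g\le\Ima z\le\max\Ima g\},
\end{equation*}
and we put $d(z)=\dist(z,\partial\Sigma)$. An interior point $z$ of $\Sigma$
has two preimages $\rho_\pm=(x_\pm,\xi_\pm)$ under $p$, labelled so that
\begin{equation*}
 \lambda_\pm:=\mp\Ima g'(x_\pm)>0.
\end{equation*}
Since $\{p,\overline p\}=p'_\xi\overline p'_x-p'_x\overline p'_\xi
=-2i\Ima g'$, we have
\begin{equation}\label{eq:bracket}
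 \frac{i}{\{p,\overline p\}(\rho_+)}=\frac1{2\lambda_+},\qquad
 \frac{i}{\{\overline p,p\}(\rho_-)}=\frac1{2\lambda_-}.
\end{equation}

\begin{hypo}[\textbf{The spectral window}]\label{hyp:Omega}
The set $\Omega\subset\Sigma$ is open and may depend on $h$. On $\Omega$ we
have $|z|\le M$ and $d(z)\ge C_0h^{2/3}$, where $M$ is any fixed constant and
$C_0\geq 1$ is a sufficiently large constant depending only on $g$.
\end{hypo}

\subsection{The random perturbation}
With $e^k(x)=(2\pi)^{-1/2}\e^{ikx}$, let
\begin{equation*}
 P_h^\delta=P_h+\delta Q,\qquad
 Qv=\sum_{|j|,|k|\le\lfloor C_1/h\rfloor}\alpha_{j,k}\,(v|e^k)\,e^j,
\end{equation*}
where the $N=(2\lfloor C_1/h\rfloor+1)^2$ coefficients $\alpha_{j,k}$ are
independent with the standard complex Gaussian law $\mathcal N_\C(0,1)$. Thus
$Q=\Pi Q\Pi$, where $\Pi$ is the orthogonal projection onto the span of the
$e^k$ with $|hk|\le C_1$. We write $|Q|$ for the Hilbert--Schmidt norm of $Q$,
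which is the Euclidean norm of $\alpha\in\C^N$. As a bounded perturbation of
$hD_x$, the operator $P_h^\delta$ has discrete spectrum.

\begin{hypo}[\textbf{The size of the random matrix}]\label{hyp:Q}
We fix $C_1\ge M+2\|g\|_\infty+1$, and we restrict $\alpha$ to the ball
$B(0,R)\subset\C^N$, where $R=C_R/h$ with a fixed $C_R>2C_1$.
\end{hypo}

Fix $C'\in\,]2C_1,C_R[$ and put $R_1=C'/h$. Since $h^2N\to4C_1^2$, a small
fixed $\gamma\in\,]0,1[$ gives, for some $c>0$ and all small $h$,
\begin{equation}\label{eq:tail}
 \erw\big[\e^{\gamma(|Q|^2-R_1^2)}\big]
 =(1-\gamma)^{-N}\e^{-\gamma R_1^2}\le\e^{-c/h^2}.
\end{equation}
In particular the event $|Q|\ge R$ has probability at most $\e^{-c/h^2}$.

\subsection{Earlier work and the idea of the proof}
Hager \cite{Ha} proved that, with high probability, the eigenvalues of a random
perturbation of $P_h$ obey a Weyl law in the interior of $\Sigma$.
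W.~Bordeaux Montrieux \cite{BM} pushed this result towards $\partial\Sigma$, and
J.~Sj\"ostrand \cite[Section 7]{Sj} treated the model by a Grushin problem made
of the lowest singular vectors $e_0(z),f_0(z)$ of $P_h-z$, in the manner of
\cite{HS}. Vogel's formula \cite[Theorem 2.11]{Vo} also covers the edge of the
pseudospectrum, where the Weyl law fails.

The only proof of it that we know is the original one. There the vectors
$e_0(z),f_0(z)$ move with $z$, so the effective Hamiltonian is not holomorphic
and their $z$-derivatives have to be estimated. The proof uses separate WKB
constructions in the interior and near $\partial\Sigma$, two further Grushin
problems and tunneling asymptotics. The zeros are counted with a regularized
Dirac measure, after solving for one Gaussian variable by a global implicit
function theorem. For Jordan blocks, Sj\"ostrand and Vogel \cite{SV} removed the
regularization and used a holomorphic effective Hamiltonian; they kept the
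implicit function and a $z$-dependent frame in the space of perturbations.

Three observations let us do without these steps.
\begin{itemize}
\item The density at $z_0$ is a local quantity, so the Grushin problem may be
frozen at $z_0$. Its effective Hamiltonian $F$ is then holomorphic, and no
derivative of a singular vector has to be estimated.
\item If the problem is built from unit vectors $e,f$ \emph{in the range of
$\Pi$}, the eigenvalue equation is exactly $F(z)=\delta\zeta$, where
$\zeta=(Qe|f)$ is a standard Gaussian independent of $F$. There is nothing left
to solve for.
\item The Weyl term appears as $\|Ee_0\|^2+\|E^*f_0\|^2$, where $E$ is the
reduced inverse of $P_h-z_0$. It is computed by integrating a first order
differential equation, in one argument for all of $\Omega$.
\end{itemize}

Several ingredients are borrowed. The variable $\zeta$ is the one singled out in
\cite{Vo}. Averaging over a rank one coupling is classical for selfadjoint
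operators \cite{SW}. The resulting identity is of Kac--Rice type; for such
formulas for non-Hermitian matrices see Y.~Fyodorov \cite{Fy}, and Y.~Han
\cite[Lemma 4.1]{Han}, who averages a Schur complement over a Gaussian row. The
formula for $\partial_zF$ belongs to the general theory of Grushin problems
\cite{SZ}, and estimating $P_h-z$ through its explicit solution kernel goes back
to \cite{Ha,BM}. We prove all that we use of these.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:main} states the result. Section \ref{sec:quasi} contains the
estimates on the unperturbed operator, and Section \ref{sec:grushin} the Grushin
problem. We derive the exact formula for the intensity in Section
\ref{sec:formula} and evaluate it in Section \ref{sec:density}.

\begin{rem}
The scalar product $(\cdot|\cdot)$ is linear in its first argument, $e^*$ is the
linear form $(\cdot|e)$, and $L(dz)$ is Lebesgue measure on $\C$. For vectors,
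$\mO(\cdot)$ refers to the $L^2$-norm, and $a\asymp b$ means $ca\le b\le Ca$. The
constants $c,C>0$ may change from line to line. They and all implied constants
are independent of $h,\delta,z,\Omega,Q$ and of test functions. We always take
$h$ small enough.
\end{rem}

\section{Main result}\label{sec:main}

\subsection{The coupling constant}
\begin{hypo}\label{hyp:delta}
For some fixed, arbitrarily large $K$ we have
$\e^{-K/h}\le\delta\le h^{9/2}$.
\end{hypo}

Our hypotheses contain those of \cite[Theorem 2.11]{Vo}. There
$d(z)>C(h\ln h^{-1})^{2/3}$ on $\Omega$, the constants $C_1$ and $C_R-C_1$ are
large enough, and $\sqrt h\,\e^{-S_0/h}<\delta\ll h^\kappa$, where $\kappa$ is
large enough and $S_0$ is a constant determined by $g$.

\subsection{Singular values and singular vectors}
Let $A=P_h-z$. This is an elliptic Fredholm operator of index $0$, so $A^*A$ and
$AA^*$ have the same eigenvalues $t_0^2\le t_1^2\le\dots$, with the same
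multiplicities. We take $t_j\ge0$ and choose unit vectors $e_0,f_0$ with
\begin{equation}\label{eq:svd}
 Ae_0=t_0f_0,\qquad A^*f_0=t_0e_0.
\end{equation}
We shall see that $t_0<t_1$ for $z\in\Omega$, so these vectors are unique up to
phases. Moreover $A:H^1\cap e_0^\perp\to f_0^\perp$ is then bijective. Let $E$ be
its inverse, extended by $Ef_0=0$. It satisfies
\begin{equation}\label{eq:E}
 EA=1-e_0e_0^*,\qquad AE=1-f_0f_0^*,\qquad\|E\|=1/t_1.
\end{equation}
Two scales will occur. With $d=d(z)$, they are
\begin{equation*}
 \hh=h\,d^{-3/2},\qquad\Lambda=h^{-1/2}d^{-1/4}.
\end{equation*}
On $\Omega$ we have $ch\le\hh\le C_0^{-3/2}$ and $1\le\Lambda\le h^{-2/3}$. Note
also that $\hh\Lambda^2=d^{-2}$.

\subsection{The density formula}
Let $\Xi(\varphi)=\sum_{z\in\sigma(P_h^\delta)}\varphi(z)$, where eigenvalues are
repeated according to their algebraic multiplicity, and define
\begin{equation*}
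 \Psi^0(z)=\frac1{2h}\Big(\frac1{\lambda_+}+\frac1{\lambda_-}\Big)
 +\frac{|(e_0|f_0)|^2}{\delta^2},\qquad
 D^0(z)=\frac1\pi\,\Psi^0(z)\,\e^{-t_0^2/\delta^2}.
\end{equation*}

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:Omega}, \ref{hyp:Q} and \ref{hyp:delta}. There are
constants $C,C_2>0$ and, for $h$ small enough, a function
$D\in\mathcal C^\infty(\Omega)$ such that
\begin{equation}\label{eq:main1}
 \Big|\erw\big[\Xi(\varphi)\one_{B(0,R)}\big]-\int\varphi(z)D(z)\,L(dz)\Big|
 \le C\|\varphi\|_\infty\,\e^{-C_2/h^2}
\end{equation}
for all $\varphi\in\mathcal C_0(\Omega)$, and, uniformly on $\Omega$,
\begin{equation}\label{eq:main2}
 D(z)=\big(1+r(z)\big)D^0(z),\qquad r(z)=\mO\big(h\,d(z)^{-3/2}\big).
\end{equation}
\end{thm}

The first term of $\Psi^0/\pi$ is the density of
$(2\pi h)^{-1}p_*(d\xi\wedge dx)$ and gives the Weyl law. The second one causes
the accumulation of eigenvalues where $t_0\asymp\delta$. Since
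$t_0=\|(P_h-z)^{-1}\|^{-1}$, the exponential cuts the density off outside the
$\delta$-pseudospectrum.

In \cite{Vo} the exponent is written with a commutator. Fix $c_0>0$, and let
$\chi\in\mathcal C^\infty(S^1)$, possibly depending on $z$ and $h$, satisfy
$\chi=\mO(1)$ and
\begin{equation}\label{eq:chi}
 \chi(x)=1\ \text{ if }\dist(x,x_-)\le c_0\sqrt d,\qquad
 \chi(x)=0\ \text{ if }\dist(x,x_+)\le c_0\sqrt d.
\end{equation}
This says that $\chi$ separates $x_-$ from $x_+$, whose distance is
$\asymp\sqrt d$. The vanishing near $x_+$ is implicit in \cite{Vo}; it cannot be
omitted, because $\chi\equiv1$ commutes with $P_h$.

\begin{cor}[{Vogel \cite[Theorem 2.11]{Vo}}]\label{cor:vogel}
The smooth density in \eqref{eq:main1} has the form
\begin{equation*}
 D=\frac{1+\mO(\delta h^{-3/2}d^{-1/4})}{\pi}\,(\Psi_1+\Psi_2)\,\e^{-\Theta},
\end{equation*}
where
\begin{align*}
 \Psi_1&=\frac1h\Big\{\frac{i}{\{p,\overline p\}(\rho_+)}
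   +\frac{i}{\{\overline p,p\}(\rho_-)}\Big\}+\mO(d^{-2}),\\
 \Psi_2&=\frac{|(e_0|f_0)|^2}{\delta^2}\big(1+\mO(d^{-3/4}h^{1/2})\big),\\
 \Theta&=\frac{\big|([P_h,\chi]e_0|f_0)+\mO(d^{-1/4}h^{-5/2}\delta^2)\big|^2}
   {\delta^2(1+\mO(h^\infty))}\Big(1+\mO\big(\e^{-cd^{3/2}/h}\big)\Big).
\end{align*}
\end{cor}

The paper \cite{Vo} goes on to study the shape of $D$, using explicit tunneling
asymptotics and bounds on derivatives of the error terms. Those are separate
statements, which we neither use nor reprove.

\section{Quasimodes}\label{sec:quasi}

Fix $z\in\Omega$ and let $A=P_h-z$. Choose representatives with
$x_--2\pi<x_+<x_-$, and identify $L^2(S^1)$ with $L^2(I)$, where
$I=\,]x_--2\pi,x_-[$. On $I$ the equation $Au=0$ has the solution
\begin{equation*}
 u(x)=\exp\Big(\frac ih\int_{x_+}^x(z-g(y))\,dy\Big),
\end{equation*}
which in general is not periodic. We have $|u|=\e^{-\psi/h}$ with
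$\psi(x)=\int_{x_+}^x\Ima(z-g(y))\,dy$. On $I$, the derivative $\psi'(x)$ has the
sign of $x-x_+$, and $\psi''(x_+)=\lambda_+$.

\subsection{The phase}
\begin{lem}\label{lem:phase}
We have $\dist(x_+,x_-)\asymp\lambda_\pm\asymp\sqrt d$. If $x\in I$ and $y$ lies
between $x_+$ and $x$, then
\begin{equation}\label{eq:phase}
 \psi(x)-\psi(y)\ge c\sqrt d\,(x-y)^2.
\end{equation}
\end{lem}

\begin{proof}
Write $\Ima g=m_0-m_1\cos\theta$, where $m_1>0$ and $\theta$ is an increasing
homeomorphism of the circle. Away from the two critical points,
\begin{equation*}
 \theta'=\frac{|\Ima g'|}{\sqrt{(\Ima g-\min\Ima g)(\max\Ima g-\Ima g)}}\asymp1
\end{equation*}
by non-degeneracy, so $\theta$ is bi-Lipschitz. If
$\Ima z=m_0-m_1\cos\theta_0$ with $0<\theta_0<\pi$, then
$\theta(x_\pm)=\mp\theta_0$. Hence
$\dist(x_+,x_-)\asymp\sin\theta_0\asymp\sqrt d$, and
\begin{equation*}
 |\psi'(x)|=2m_1\Big|\sin\frac{\theta(x)+\theta_0}2\,
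 \sin\frac{\theta(x)-\theta_0}2\Big|\asymp\dist(x,x_+)\dist(x,x_-).
\end{equation*}
Letting $x\to x_\pm$ gives $\lambda_\pm\asymp\sqrt d$. The larger of the two
distances on the right is at least $c\sqrt d$. So for $t$ between $y$ and $x$ we
have $|\psi'(t)|\ge c\sqrt d\min(|t-x|,|t-y|)$, and \eqref{eq:phase} follows by
integration.
\end{proof}

\subsection{The singular vectors and the reduced inverse}
\begin{prop}\label{prop:det}
For $z\in\Omega$ we have $t_0<t_1$, $\|E\|=\mO(\Lambda)$ and
\begin{equation}\label{eq:weyl}
 \|Ee_0\|^2=\frac{1+\mO(\hh)}{2h\lambda_+},\qquad
 \|E^*f_0\|^2=\frac{1+\mO(\hh)}{2h\lambda_-}.
\end{equation}
For each fixed $c_0>0$, the $L^2$-norm of $e_0$ on
$\{\dist(x,x_+)\ge c_0\sqrt d\}$ and that of $f_0$ on
$\{\dist(x,x_-)\ge c_0\sqrt d\}$ are $\mO(\e^{-c/\hh})$.
\end{prop}

\begin{proof}
Replacing $(g,z)$ by $(\overline g,\overline z)$ turns $A,E,e_0,x_+$ into
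$A^*,E^*,f_0,x_-$, so it suffices to treat $e_0$. We write $\varepsilon$ for
$\e^{-c/\hh}$, with varying $c>0$.

\smallskip
\noindent\textbf{Step I.}
For $v\in H^1(S^1)$, variation of constants on $I$ gives
\begin{equation*}
 v(x)=v(x_+)u(x)+\frac ih\int_{x_+}^x\frac{u(x)}{u(y)}\,(Av)(y)\,dy.
\end{equation*}
By \eqref{eq:phase}, the kernel is bounded by $h^{-1}\e^{-c\sqrt d(x-y)^2/h}$. As
a function of $x-y$, this has integral $\mO(\Lambda)$, so Young's inequality
yields
\begin{equation}\label{eq:poincare}
 \dist(v,\C u)\le C\Lambda\|Av\|.
\end{equation}
For $v\perp u$ the left hand side is $\|v\|$. The max-min principle therefore
gives $t_1\ge1/(C\Lambda)$.

\smallskip
\noindent\textbf{Step II.}
Put $\ell=(h/\lambda_+)^{1/2}$ and $s=(x-x_+)/\ell$. By Lemma \ref{lem:phase},
\begin{equation*}
 \ell\asymp h\Lambda=(d\,\hh)^{1/2},\qquad
 \ell^3/h\asymp\hh^{1/2},\qquad\ell^4/h=\mO(\hh).
\end{equation*}
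Taylor's formula, to two different orders, gives on all of $I$
\begin{equation*}
 2\psi/h-s^2=\mO(\hh^{1/2}|s|^3),\qquad
 2\psi/h-s^2=\beta s^3+\mO(\hh s^4),
\end{equation*}
with a constant $\beta=\mO(\hh^{1/2})$. Also $2\psi/h\ge cs^2$ by
\eqref{eq:phase}. From $|\e^{-a}-\e^{-b}(1-a+b)|\le(a-b)^2\e^{-\min(a,b)}$ we
conclude that
\begin{equation*}
 |u|^2=\e^{-s^2}(1-\beta s^3)+\mO\big(\hh\,\e^{-cs^2}\big),
 \qquad|u|^2\le\e^{-cs^2}.
\end{equation*}
We integrate this against $1$, $s$ and $s^2$, noting that the range of $s$
contains $\{|s|\le c\hh^{-1/2}\}$. For $u_0=u/\|u\|$ and $C_0$ large, the result
is
\begin{equation}\label{eq:moments}
 (su_0|u_0)=\mO(\hh^{1/2}),\qquad\|su_0\|^2=\tfrac12+\mO(\hh).
\end{equation}
The Gaussian bound also gives, for each fixed $c_0>0$,
\begin{equation}\label{eq:conc}
 \big\|(1+|s|)u_0\big\|_{L^2(\{x\in I:\ |x-x_+|\ge c_0\sqrt d\})}
 =\mO(\varepsilon).
\end{equation}

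\smallskip
\noindent\textbf{Step III.}
Choose $\vartheta\in\mathcal C_0^\infty(I;[0,1])$ equal to $1$ for
$|x-x_+|\le c\sqrt d$, with $\vartheta'=\mO(d^{-1/2})=\mO(1/\ell)$. By
\eqref{eq:conc}, $\|\vartheta u_0\|=1+\mO(\varepsilon)$ and
$\|A(\vartheta u_0)\|=h\|\vartheta'u_0\|=\mO(\varepsilon/\Lambda)$. For $C_0$
large it follows that $t_0=\mO(\varepsilon/\Lambda)$ and, by Step I, that
$t_0<t_1$ and $\|E\|=\mO(\Lambda)$. Now apply \eqref{eq:poincare} to $e_0$. After
multiplying $u_0$ by a constant of modulus one, we get
\begin{equation*}
 e_0=u_0+\mO(\varepsilon).
\end{equation*}
With \eqref{eq:conc}, this proves the localization of $e_0$.

Finally, let $v=\frac ih(x-x_+)\vartheta u_0=\frac{i\ell}{h}s\vartheta u_0$, which
belongs to $H^1(S^1)$. Then
\begin{equation*}
 Av=(\vartheta+s\ell\vartheta')u_0=e_0+\mO(\varepsilon),
\end{equation*}
so \eqref{eq:E} gives $Ee_0=v-(v|e_0)e_0+\mO(\Lambda\varepsilon)$. By
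\eqref{eq:moments} and \eqref{eq:conc},
\begin{equation*}
 \|Ee_0\|^2=\frac{\ell^2}{h^2}
 \Big(\|su_0\|^2-|(su_0|u_0)|^2+\mO(\varepsilon)\Big)
 =\frac{1+\mO(\hh)}{2h\lambda_+}.\qedhere
\end{equation*}
\end{proof}

\begin{rem}\label{rem:smooth}
The operators $A^*A,AA^*:H^2\to L^2$ are polynomials in $z,\overline z$, and
$t_0^2$ is a simple eigenvalue of both. Hence $t_0^2$ and the two Riesz
projections $e_0e_0^*$, $f_0f_0^*$ are smooth in $z\in\Omega$. The trace of their
product is $|(e_0|f_0)|^2$, so $D^0\in\mathcal C^\infty(\Omega)$.
\end{rem}

\subsection{Localization in frequency}
\begin{lem}\label{lem:ell}
For $v\in H^1(S^1)$ we have
$\|(1-\Pi)v\|\le C\|Av\|+\mO(h^\infty)\|v\|$, and the same holds with $A^*$ in
place of $A$.
\end{lem}

\begin{proof}
Let $\Pi_{>\xi}$ project onto the modes with $|hk|>\xi$, and put
$n(\xi)=\|\Pi_{>\xi}v\|$. The operator $\Pi_{>\xi}\,g\,(1-\Pi_{>\xi-\sqrt h})$
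involves only the Fourier coefficients of $g$ of index $|k|>h^{-1/2}$, so its
norm is $\mO(h^\infty)$, uniformly in $\xi$. For $\xi\ge M+2\|g\|_\infty$ we
obtain
\begin{equation*}
 2\|g\|_\infty n(\xi)\le\|\Pi_{>\xi}(hD_x-z)v\|
 \le\|Av\|+\|g\|_\infty n(\xi-\sqrt h)+\mO(h^\infty)\|v\|.
\end{equation*}
Start from $\xi=C_1$ and iterate $\lfloor h^{-1/2}\rfloor$ times; each step gains
a factor $1/2$. The proof for $A^*$ is identical.
\end{proof}

\section{Grushin problem for the perturbed operator}\label{sec:grushin}

If $t_0(z)>\delta R$ and $|Q|<R$, then $z$ is not an eigenvalue of $P_h^\delta$.
In this section and the next we therefore fix a point
\begin{equation*}
 z_0\in\Omega\quad\text{with}\quad t_0(z_0)\le\delta R.
\end{equation*}
The objects $A,E,t_0,e_0,f_0,\Lambda,\hh,\Psi^0$ are those at $z_0$, and they do
not vary with $z$. Since $\delta R=\mO(h^{7/2})$, Lemma \ref{lem:ell} and
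\eqref{eq:svd} show that
\begin{equation}\label{eq:ef}
 e:=\frac{\Pi e_0}{\|\Pi e_0\|}=e_0+\mO(h^{7/2}),\qquad
 f:=\frac{\Pi f_0}{\|\Pi f_0\|}=f_0+\mO(h^{7/2}).
\end{equation}
Errors will be measured by $\tau:=h^{7/2}\Lambda=h^3d^{-1/4}$, which satisfies
\begin{equation}\label{eq:tau}
 h^{7/2}\le\tau\ll1,\qquad\delta R\Lambda=\mO(\tau),\qquad R^2\tau=\mO(\hh).
\end{equation}

Complete $e$ and $f$ to two orthonormal bases of $\Ran\Pi$, one for the source
and one for the target. By unitary invariance, the matrix of $Q$ in these bases
again has independent $\mathcal N_\C(0,1)$ entries. We split off the corner
entry:
\begin{equation*}
 Q=Q'+\zeta fe^*,\qquad\zeta=(Qe|f).
\end{equation*}
Then $\zeta$ and $Q'$ are independent, $(Q'e|f)=0$ and $|Q|^2=|Q'|^2+|\zeta|^2$.

\subsection{The effective Hamiltonian}
For $|Q'|<R$ and $z$ in the disc $W=\{|z-z_0|<h^{7/2}\}$, consider
\begin{equation*}
 \mathcal P(z)=\begin{pmatrix}P_h+\delta Q'-z&f\\ e^*&0\end{pmatrix}:
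 H^1(S^1)\times\C\longrightarrow L^2(S^1)\times\C.
\end{equation*}
By \eqref{eq:svd} and \eqref{eq:E},
\begin{equation*}
 \begin{pmatrix}A&f_0\\ e_0^*&0\end{pmatrix}^{-1}
 =\begin{pmatrix}E&e_0\\ f_0^*&-t_0\end{pmatrix}.
\end{equation*}
On $L^2\times\C$ this inverse has norm $\mO(\Lambda)$, and $\mathcal P(z)$ differs
from the matrix being inverted by an operator of norm $\mO(h^{7/2})$. A Neumann
series with ratio $\mO(\tau)$ thus inverts $\mathcal P(z)$, holomorphically in
$z$, and likewise its adjoint. Define $U,V\in H^1$ and $F\in\C$, functions of $z$
and $Q'$, by
\begin{equation*}
 (U,F)=\mathcal P(z)^{-1}(0,1),\qquad
 (V,\overline F)=(\mathcal P(z)^*)^{-1}(0,1).
\end{equation*}
In other words,
\begin{equation}\label{eq:UV}
 \begin{aligned}
 (P_h+\delta Q'-z)U+Ff&=0,&\qquad(U|e)&=1,\\
 (P_h+\delta Q'-z)^*V+\overline Fe&=0,&(V|f)&=1.
 \end{aligned}
\end{equation}
The Neumann series also gives
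\begin{equation}\label{eq:UV0}
 U=e_0+\mO(\tau),\qquad V=f_0+\mO(\tau),\qquad F=\mO(1).
\end{equation}

\begin{prop}\label{prop:exact}
Let $z\in W$, $|Q'|<R$ and $\zeta\in\C$. Then
\begin{equation}\label{eq:Fprime}
 \partial_zF=(U|V).
\end{equation}
The point $z$ is an eigenvalue of $P_h^\delta$ if and only if
$F(z,Q')=\delta\zeta$. Such an eigenvalue is algebraically simple if
$\partial_zF(z,Q')\neq0$.
\end{prop}

\begin{proof}
Differentiating the first line of \eqref{eq:UV} gives $(\partial_zU|e)=0$ and
\begin{equation*}
 (P_h+\delta Q'-z)\partial_zU+(\partial_zF)f=U.
\end{equation*}
Take the scalar product with $V$. By the second line of \eqref{eq:UV}, the first
term drops out and we get \eqref{eq:Fprime}.

Next, $(P_h^\delta-z)v=0$ is equivalent to
$\mathcal P(z)\big(v,\delta\zeta(v|e)\big)=\big(0,(v|e)\big)$, that is, to
\begin{equation*}
 v=(v|e)U,\qquad(v|e)(F-\delta\zeta)=0.
\end{equation*}
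So the kernel is non-trivial exactly when $F=\delta\zeta$, and it is then $\C U$.
In that case \eqref{eq:UV} also gives $(P_h^\delta-z)^*V=0$. If $(U|V)\ne0$, then
$U$ is not in the range of $P_h^\delta-z$, and the eigenvalue is simple.
\end{proof}

\subsection{Expansion at the center of the disc}
\begin{prop}\label{prop:expand}
At $z=z_0$ we have, uniformly for $|Q'|<R$,
\begin{equation*}
 \frac{|F|^2}{\delta^2}=\frac{t_0^2}{\delta^2}+\mO(\hh),\qquad
 \frac{\partial_zF}{\delta}=Y+\mO\big(\hh\sqrt{\Psi^0}\big),
\end{equation*}
where
\begin{equation}\label{eq:Y}
 Y=\frac{(e_0|f_0)}{\delta}-(Q'e|E^*f_0)-(Q'Ee_0|f).
\end{equation}
\end{prop}

\begin{proof}
We use the equation $AU+\delta Q'U+Ff=0$ twice. Its scalar product with $f_0$ is
\begin{equation*}
 t_0(U|e_0)+\delta(Q'U|f_0)+F\,(f|f_0)=0.
\end{equation*}
By \eqref{eq:ef} and \eqref{eq:UV0}, both $(U|e_0)$ and $(f|f_0)$ are
$1+\mO(\tau)$, while $(Q'U|f_0)=(Q'e|f)+\mO(R\tau)=\mO(R\tau)$. As
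$t_0\le\delta R$, we obtain $F=-t_0+\mO(\delta R\tau)$. Hence
$|F|^2=t_0^2+\mO(\delta^2R^2\tau)$, and the first claim follows from
\eqref{eq:tau}.

Now apply $E$ to the same equation. Since $F=\mO(\delta R)$ and
$Ef=E(f-f_0)=\mO(\tau)$, we find
\begin{equation*}
 U=(U|e_0)e_0-\delta EQ'e+\mO(\delta R\Lambda\tau).
\end{equation*}
The adjoint equation gives in the same way
\begin{equation*}
 V=(V|f_0)f_0-\delta E^*Q'^*f+\mO(\delta R\Lambda\tau).
\end{equation*}
In both formulas the first coefficient is $1+\mO(\tau)$, and the middle term is
$\mO(\delta R\Lambda)$, hence $\mO(\tau)$. Inserting them in \eqref{eq:Fprime},
\begin{equation*}
 \frac{\partial_zF}{\delta}
 =Y+\mO\Big(\tau\frac{|(e_0|f_0)|}{\delta}+R\tau\Lambda\Big).
\end{equation*}
By Lemma \ref{lem:phase}, $\Psi^0\asymp\Lambda^2+\delta^{-2}|(e_0|f_0)|^2$, so the
second claim also follows from \eqref{eq:tau}.
\end{proof}

\section{An exact formula for the intensity measure}\label{sec:formula}

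To obtain a smooth density, we treat smooth truncations of $Q$ along with the
sharp one. Call a Borel function $w:[0,\infty[\,\to[0,1]$ a \emph{truncation} if
$w=1$ on $[0,R_1^2]$ and $w=0$ on $[R^2,\infty[$. Let $\erw'$ denote the
expectation over $Q'$, with the factor $\one_{\{|Q'|<R\}}$ included.

\begin{prop}\label{prop:formula}
Let $w$ be a truncation. On $W$, the measure
$\varphi\mapsto\erw[\Xi(\varphi)w(|Q|^2)]$ has the Lebesgue density
\begin{equation}\label{eq:Dw}
 D_w(z)=\frac1{\pi\delta^2}\,\erw'\Big[|\partial_zF|^2\,\e^{-|F|^2/\delta^2}\,
 w\big(|Q'|^2+|F|^2/\delta^2\big)\Big],
\end{equation}
which is smooth if $w$ is. Uniformly for $z\in W$ and in $w$,
\begin{equation}\label{eq:Dw2}
 D_w(z)=\frac1{\pi\delta^2}\,\erw'\Big[|\partial_zF|^2\,\e^{-|F|^2/\delta^2}\Big]
 +\mO\big(\e^{-c/h^2}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $0\le\varphi\in\mathcal C_0(W)$. Only $|Q'|<R$ contributes to the
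expectation. Fix such a $Q'$ and put $G=F(\cdot,Q')/\delta$. This holomorphic
function has at most countably many critical values. For all other $\zeta$,
Proposition \ref{prop:exact} gives $\Xi(\varphi)=\sum_{G(z)=\zeta}\varphi(z)$.
The change of variables $\zeta=G(z)$ has Jacobian $|G'|^2$, so
\begin{multline*}
 \int_\C\sum_{G(z)=\zeta}\varphi(z)\,w(|Q'|^2+|\zeta|^2)\,
 \e^{-|\zeta|^2}\frac{L(d\zeta)}{\pi}\\
 =\int_W\varphi(z)\,w(|Q'|^2+|G(z)|^2)\,\e^{-|G(z)|^2}|G'(z)|^2\frac{L(dz)}{\pi}.
\end{multline*}
Integration over $Q'$ proves \eqref{eq:Dw}. By \eqref{eq:UV0} and the Cauchy
inequalities, each $z$-derivative of $F$ is locally bounded on $W$, uniformly in
$Q'$. For smooth $w$ we may thus differentiate under $\erw'$.

For \eqref{eq:Dw2}, note that $1-w(x)\le\e^{\gamma(x-R_1^2)}$. As $\gamma<1$,
\begin{equation*}
 \e^{-|G|^2}\big(1-w(|Q'|^2+|G|^2)\big)\le\e^{\gamma(|Q'|^2-R_1^2)}.
\end{equation*}
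The right hand side has expectation at most $\e^{-c/h^2}$, by \eqref{eq:tail} and
$|Q'|\le|Q|$. The remaining factor $\delta^{-2}|\partial_zF|^2$ is
$\mO(\e^{2K/h})$ by \eqref{eq:UV0} and \eqref{eq:Fprime}, and is absorbed by
decreasing $c$.
\end{proof}

\section{Asymptotics of the average density}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a smooth truncation $w$.

\smallskip
\noindent\textbf{Step I.}
Near a point of $\Omega$ with $t_0>\delta R$ there are no eigenvalues when
$|Q|<R$, because $t_0$ is continuous. Near every other point Proposition
\ref{prop:formula} applies. Hence $\varphi\mapsto\erw[\Xi(\varphi)w(|Q|^2)]$ has
a smooth density $D_w$ on all of $\Omega$. A continuous density is unique, so we
may compute $D_w(z_0)$ with the Grushin problem centered at $z_0$.

Formula \eqref{eq:Dw2} holds for the truncation $\one_{[0,R^2[}$ too, with the
same main term. The densities for the two truncations therefore differ by
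$\mO(\e^{-c/h^2})$ almost everywhere on $\Omega$. Since $\Omega$ has bounded
area,
\begin{equation}\label{eq:sharp}
 \erw\big[\Xi(\varphi)\one_{B(0,R)}\big]
 =\int\varphi\,D_w\,L(dz)+\mO\big(\e^{-c/h^2}\big)\|\varphi\|_\infty.
\end{equation}

\smallskip
\noindent\textbf{Step II.}
We show that for all $z_0\in\Omega$
\begin{equation}\label{eq:pointwise}
 D_w(z_0)=\big(1+\mO(\hh)\big)D^0(z_0)+\mO\big(\e^{-c/h^2}\big).
\end{equation}
If $t_0>\delta R$, then $D_w(z_0)=0$ and
$D^0(z_0)=\mO(\delta^{-2}\e^{-R^2})=\mO(\e^{-c/h^2})$, as required.

Let $t_0\le\delta R$, and put $a=Ee_0$ and $b=E^*f_0$. In \eqref{eq:Y}, the term
$(Q'e|b)$ involves only the first column of the matrix of $Q'$, and $(Q'a|f)$
only the first row. The corner entry is zero, so these are independent centered
Gaussian variables, and
\begin{equation*}
 \erw|Y|^2=\frac{|(e_0|f_0)|^2}{\delta^2}
 +\|\Pi a\|^2-|(a|e)|^2+\|\Pi b\|^2-|(b|f)|^2.
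\end{equation*}
By \eqref{eq:E} we have $\|Aa\|\le1$, so Lemma \ref{lem:ell} gives
$\|\Pi a\|^2=\|a\|^2-\|(1-\Pi)a\|^2=\|a\|^2+\mO(1)$. Since $a\perp e_0$, we also
have $(a|e)=(a|e-e_0)=\mO(\tau)$. The same holds for $b$ and $f$. These errors
are $\mO(\hh\Psi^0)$, because $\hh\Psi^0\ge cd^{-2}\ge c$. Thus \eqref{eq:weyl}
yields
\begin{equation*}
 \erw|Y|^2=\big(1+\mO(\hh)\big)\Psi^0.
\end{equation*}
This remains true with $\erw'$ in place of $\erw$. Indeed, $Y$ is Gaussian, so
$(\erw|Y|^4)^{1/2}=\mO(\Psi^0)$, and by the Cauchy--Schwarz inequality and
\eqref{eq:tail} the event $|Q'|\ge R$ contributes $\mO(\e^{-c/h^2})\Psi^0$.

Proposition \ref{prop:expand} and the triangle inequality in $L^2$ now give
\begin{equation*}
 \frac1{\delta^2}\,\erw'\Big[|\partial_zF|^2\,\e^{-|F|^2/\delta^2}\Big]
 =\big(1+\mO(\hh)\big)\Psi^0\,\e^{-t_0^2/\delta^2}
\end{equation*}
at $z=z_0$. In view of \eqref{eq:Dw2}, this proves \eqref{eq:pointwise}.

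\smallskip
\noindent\textbf{Step III.}
It remains to remove the additive error without losing smoothness. With $c$ as
in \eqref{eq:pointwise}, put $\nu=\e^{-c/(2h^2)}$ and
\begin{equation*}
 r=\frac{D_w-D^0}{D^0+\nu},\qquad D=(1+r)D^0.
\end{equation*}
These functions are smooth by Remark \ref{rem:smooth}. By \eqref{eq:pointwise},
$r=\mO(\hh+\nu)=\mO(\hh)$, which is \eqref{eq:main2}. Moreover
$D_w-D=\nu r=\mO(\nu)$, so \eqref{eq:sharp} implies \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vogel}]
By \eqref{eq:main2}, $D=\pi^{-1}(\Psi_1+\Psi_2)\e^{-\Theta}$ with
\begin{equation*}
 \Psi_1=\frac{1+r}{2h}\Big(\frac1{\lambda_+}+\frac1{\lambda_-}\Big),\qquad
 \Psi_2=(1+r)\frac{|(e_0|f_0)|^2}{\delta^2},\qquad
 \Theta=\frac{t_0^2}{\delta^2}.
\end{equation*}
The formula for $\Psi_1$ follows from \eqref{eq:bracket}, because
$r/(h\lambda_\pm)=\mO(\hh\Lambda^2)=\mO(d^{-2})$. The one for $\Psi_2$ follows
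from $\hh\le\hh^{1/2}=d^{-3/4}h^{1/2}$. Finally, \eqref{eq:svd}, \eqref{eq:chi}
and the localization in Proposition \ref{prop:det} give
\begin{align*}
 ([P_h,\chi]e_0|f_0)&=(\chi e_0|A^*f_0)-(\chi Ae_0|f_0)\\
 &=t_0\big((\chi e_0|e_0)-(\chi f_0|f_0)\big)
 =-t_0\big(1+\mO(\e^{-c/\hh})\big).
\end{align*}
The last error is at most $1/2$ once $C_0$ is large in terms of $c_0$ and the
bound on $\chi$. We include this in the choice of $C_0$ for the corollary; it is
automatic for small $h$ in the range $d>C(h\ln h^{-1})^{2/3}$ of \cite{Vo}. Hence
\begin{equation*}
 \Theta=\frac{|([P_h,\chi]e_0|f_0)|^2}{\delta^2}
 \Big(1+\mO\big(\e^{-cd^{3/2}/h}\big)\Big).
\end{equation*}
This is the stated form. The error in the prefactor of $D$ and the other two
errors in $\Theta$ may be taken to be zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
W.~Bordeaux Montrieux, \emph{Loi de Weyl presque s\^ure et r\'esolvante pour des
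op\'erateurs diff\'erentiels non-autoadjoints}, Th\`ese, \'Ecole Polytechnique,
2008.

\bibitem{Fy}
Y.~V.~Fyodorov, \emph{Kac--Rice inspired approach to non-Hermitian random
matrices}, arXiv:2506.21058 (2025).

\bibitem{Ha}
M.~Hager, \emph{Instabilit\'e spectrale semiclassique pour des op\'erateurs
non-autoadjoints I: un mod\`ele}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{15}
(2006), no.~2, 243--280.

\bibitem{HS}
M.~Hager and J.~Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed
non-selfadjoint operators}, Math. Ann. \textbf{342} (2008), 177--243.

\bibitem{Han}
Y.~Han, \emph{Poisson and Ginibre statistics for non-Hermitian Gaussian block
band matrices}, arXiv:2612.04018 (2026).

\bibitem{SW}
B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math.
\textbf{39} (1986), 75--90.

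\bibitem{Sj}
J.~Sj\"ostrand, \emph{Lecture notes: Spectral properties of non-self-adjoint
operators}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2009), Expos\'e
no.~I; arXiv:1002.4844.

\bibitem{SV}
J.~Sj\"ostrand and M.~Vogel, \emph{Interior eigenvalue density of Jordan matrices
with random perturbations}, arXiv:1412.2230 (2014).

\bibitem{SZ}
J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced
spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

\bibitem{TE}
L.~N.~Trefethen and M.~Embree, \emph{Spectra and Pseudospectra: The Behavior of
Nonnormal Matrices and Operators}, Princeton University Press, 2005.

\bibitem{Vo}
M.~Vogel, \emph{The precise shape of the eigenvalue intensity for a class of
non-selfadjoint operators under random perturbations}, Ann. Henri Poincar\'e
\textbf{18} (2017), 435--517. We use the numbering of arXiv:1401.8134.

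\bibitem{Vo2}
M.~Vogel, \emph{Two point eigenvalue correlation for a class of non-selfadjoint
operators under random perturbations}, arXiv:1412.0414 (2014).

\end{thebibliography}
\end{document}
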